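\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Lef}{\operatorname{Lef}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ct}{\mathrm{ct}}

\begin{document}

\title[Automorphisms of elliptic surfaces]{Cohomologically trivial automorphisms of elliptic surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
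In every characteristic $p>0$ we construct properly elliptic surfaces with $\chi>0$ and with automorphisms of arbitrarily large $p$-power order that act trivially on integral $\ell$-adic cohomology and on the second integral crystalline cohomology. For $p\ge 5$ we show that the group of such automorphisms is always a cyclic $p$-group up to bounded index.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth projective surface over an algebraically closed field $\Bbbk$ of characteristic $p>0$, and let $W$ be the ring of Witt vectors of $\Bbbk$. We call an automorphism of $S$ \emph{cohomologically trivial} if it is the identity on $H^i(S,\bbZ_\ell)$ for all $i$ and all primes $\ell\ne p$, and on the crystalline cohomology group $H^2(S/W)$, torsion included. These automorphisms form a group $\Aut_{\ct}(S)$.

For Enriques surfaces this group is small in every characteristic \cite{Dolgachev}, \cite{DM}. We consider \emph{properly elliptic} surfaces, that is, minimal surfaces of Kodaira dimension one whose genus one fibration has smooth generic fiber. Over the complex numbers, Catanese, Liu and Sch\"utt \cite{CLS} proved the following about the groups $\Aut_\bbQ(S)$ and $\Aut_\bbZ(S)$ of automorphisms acting trivially on rational and on integral cohomology.

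\begin{theorem}[\cite{CLS}]
For complex properly elliptic surfaces with $\chi(\calO_S)>0$, the order of $\Aut_\bbQ(S)$ is unbounded. The order of $\Aut_\bbZ(S)$ is at most $9$ if $p_g(S)=0$, and at most $3$ if the fibration is isotrivial.
\end{theorem}

Their non-isotrivial examples have $\Aut_\bbZ(S)$ of order $2$ or $3$, and their work leaves the question whether there is an absolute bound. We settle this question in positive characteristic, where, as far as we know, it has not been treated. The answer is negative.

\begin{theorem}\label{main1}
For every $p>0$ and every $n\ge1$ there is a non-isotrivial properly elliptic surface $S$ over $\Bbbk$ with $\chi(\calO_S)>0$ such that $\Aut_{\ct}(S)$ contains an element of order $p^n$.
\end{theorem}

The automorphisms in this theorem are translations by points of $p$-power order. For $p\ge5$ there is no other source of unboundedness.

\begin{theorem}\label{main2}
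Let $p\ge5$, and let $S$ be a properly elliptic surface with $\chi(\calO_S)>0$. Then $\Aut_{\ct}(S)$ is finite. Its Sylow $p$-subgroup is normal and cyclic, consists of translations, and has index at most $1728$. If the fibration is isotrivial, the order of $\Aut_{\ct}(S)$ is prime to $p$ and at most $264$.
\end{theorem}

We have not tried to optimize the constants, and we prove no upper bound for $p=2,3$. Theorem \ref{main2} is false if the crystalline condition is dropped (Example \ref{ex}).

As in \cite{CLS}, our examples use multiple fibers to make a translation preserve all fiber components. Over $\mathbb C$, such a translation is then detected by an integral class with suitable degrees on these components. The new point is that, after a high Frobenius pull-back, crystalline classes with these degrees do not exist (Lemma \ref{div}).

\section{Generalities}

Let $f:S\to B$ be the fibration of a properly elliptic surface with $\chi=\chi(\calO_S)>0$. Put $K=\Bbbk(B)$, and let $J$ be the Jacobian of the generic fiber $S_K$. By Tsen's theorem, $J(K)=\Pic^0(S_K)$. Write the fiber over $b$ as $m_bF_b$, where $m_b$ is its multiplicity. We call the fiber \emph{singular} if $F_b$ is singular. By \cite[Theorem 6.6]{LLR}, $F_b$ has the Kodaira type of $J$ at $b$.

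If $p\ge5$, elliptic curves are tamely ramified, and
\begin{equation}\label{euler}
e(S)=12\chi=\sum_b e(F_b).
\end{equation}
In particular, the minimal model of $J$ has the same $\chi$.

If $f$ is not isotrivial, the monodromy group of $R^1f_*\bbZ_\ell$ is open in $\mathrm{SL}_2(\bbZ_\ell)$ \cite[3.5.5]{Deligne}. If $f$ is isotrivial and $p\ge5$, then $J$ is the twist of a constant curve $E$ by a subgroup of $\Aut(E,0)$, and this subgroup is non-trivial because $\chi>0$. In both cases the monodromy has no invariants, so
\begin{equation}\label{h1}
H^1(S,\bbQ_\ell)=H^1(B,\bbQ_\ell),\qquad \Pic^0(S)(\Bbbk)=f^*\Pic^0(B)(\Bbbk).
\end{equation}

Assume $p\ge5$ and put $G=\Aut_{\ct}(S)$. This group preserves an ample class, so it lies in an algebraic group of finite type acting on $S$. That group is finite. Indeed, a faithful action of $\bbG_a$ or $\bbG_m$ would make $S$ birationally ruled, and a faithful action of an abelian variety would force $e(S)=0$.

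Every automorphism preserves $f$. Let $H$ be the image of $G$ in $\Aut(B)$, let $G_0$ be the kernel, and let $T\subset G_0$ be the subgroup of translations of $S_K$. Then $T\subset J(K)_{\mathrm{tors}}$ and $G_0/T\subset\Aut(J,0)$. In the isotrivial case, a torsion point of $J(K)$ is a point of $E(\Bbbk)$ fixed by the twisting group. Therefore
\begin{equation}\label{G0}
\begin{aligned}
&[G_0:T]\le2 &&\text{if $f$ is not isotrivial},\\
&[G_0:T]\in\{1,2,3,4,6\},\quad |T|\le4 &&\text{if $f$ is isotrivial}.
\end{aligned}
\end{equation}

We use the following facts about the crystalline cohomology of a smooth projective variety $X$.
\begin{itemize}
\item $H^1(X/W)$ is free of rank $b_1(X)$, and there are exact sequences
$$0\to H^i(X/W)/p^N\to H^i(X/W_N)\to H^{i+1}(X/W)[p^N]\to0.$$
\item $H^*(X/W_N)$ is the hypercohomology of the de Rham--Witt complex $W_N\Omega_X^\bullet$, whose terms inject into their generic stalks. The Chern class of a line bundle with transition functions $h_{\alpha\beta}$ is represented by the cocycle $\dlog[h_{\alpha\beta}]$ \cite{Illusie}, \cite{Gros}.
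\item The map $\NS(X)\otimes\bbZ_p\to H^2(X/W)$ is injective \cite[II.6.8]{Illusie}.
\item There are Gysin maps satisfying the projection formula, and cycle classes that depend only on the rational equivalence class \cite{Berthelot}, \cite{Gros}. Hence Chow correspondences act on $H^*(X/W)$.
\end{itemize}
By the third fact and its $\ell$-adic analogue, $\Aut_{\ct}(S)$ acts trivially on $\NS(S)$. In particular it preserves every component of every reducible fiber.

\section{Lefschetz fixed-point formula}

In this section and the next, $p\ge5$. Let $\Lef(g)$ denote the alternating sum of the traces of an automorphism $g$ on rational $\ell$-adic cohomology. If $g$ has finite order prime to $p$ and acts on a proper variety $Y$, possibly singular, then $\Lef(g)=e(Y^g)$ \cite[Theorem 3.2]{DL}.

\begin{lemma}\label{tame}
If $H\ne1$, then $B=\bbP^1$ and the order of $H$ is prime to $p$.
\end{lemma}

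\begin{proof}
Every $g\in G$ has a fixed point, since $\Lef(g)=e(S)\ne0$. Its image $h\in H$ therefore has a fixed point and acts trivially on $H^1(B,\bbQ_\ell)$. If $h\ne1$, this forces $B=\bbP^1$.

Suppose that $h$ has order $p$, say $h(z)=z+1$. Replacing $g$ by a power prime to $p$, we may assume that it induces an automorphism of order $p$ of the Jacobian surface. Then $J$ descends to an elliptic curve over $\Bbbk(z^p-z)$. Let $V$ be the first cohomology of this curve. It is a tame local system of rank two on an open subset $j:U\hookrightarrow\bbP^1$.

Let $\mathcal L$ be an Artin--Schreier sheaf attached to a non-trivial character of $\langle h\rangle$. By the Leray spectral sequence, $H^1(\bbP^1,j_*(V\otimes\mathcal L))$ is a subquotient of $H^2(S,\overline{\bbQ}_\ell)$ on which $g$ acts by a non-trivial scalar. So it is zero.

At $\infty$ the sheaf $V\otimes\mathcal L$ has no invariants and has Swan conductor $2$, so its Artin conductor is $4$. The Grothendieck--Ogg--Shafarevich formula gives
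$$0=h^1(\bbP^1,j_*(V\otimes\mathcal L))=-4+4+\sum_{x\ne\infty}a_x(V),$$
where $a_x$ is the Artin conductor. Thus $V$ is unramified on $\mathbb A^1$. Being tame, it is constant. Then $f$ has no singular fiber, contrary to \eqref{euler}.
\end{proof}

The next lemma compares $e(S)$ with the fixed points on two invariant fibers. This is the method used in \cite{Dolgachev} for Enriques surfaces.

\begin{lemma}\label{base}
The group $H$ is cyclic. If $|H|\ge7$, then $f$ is isotrivial and has a multiple fiber of additive type.
\end{lemma}

\begin{proof}
Let $1\ne h\in H$ have fixed points $0,\infty$. By Lemma \ref{tame} we can lift $h$ to an element $g\in G$ of order prime to $p$. Since $g$ preserves all components of $F_0$ and $F_\infty$,
\begin{equation}\label{count}
e(S)=e(S^g)=\sum_{b=0,\infty}\Lef(g|_{F_b})\le\sum_{b=0,\infty}\bigl(e(F_b)+2b_1(F_b)\bigr).
\end{equation}
An irreducible $F_b$ contributes at most $4$ to the last sum, while $e(S)\ge12$. So one of the two fibers is reducible. Its image in $\bbP^1$ is fixed by all of $H$. A finite subgroup of $\mathrm{PGL}_2(\Bbbk)$ of order prime to $p$ with a fixed point is cyclic, and $H$ acts freely away from $0,\infty$.

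A reducible fiber has $b_1\le1$. By \eqref{euler} and \eqref{count},
$$\sum_{b\ne0,\infty}e(F_b)\le6.$$
Assume $|H|\ge7$. Then all singular fibers lie over $0$ and $\infty$. The monodromy factors through the tame fundamental group of $\bbG_m$, so it is abelian, and $f$ is isotrivial. A singular fiber of an isotrivial fibration is additive with Euler number at most $10$. Hence $\chi=1$, and both $F_0$ and $F_\infty$ are additive.

If there were no multiple fiber, $-K_S$ would be the class of a fiber. So $m_b>1$ for some $b$. By \eqref{h1} we have $\Pic(S)=\NS(S)$, and $G$ acts trivially on it. Since $h^0(\calO_S(F_b))=1$, the group $G$ preserves $F_b$. Thus $b\in\{0,\infty\}$.
\end{proof}

\begin{proposition}\label{iso}
If $f$ is isotrivial, then $|H|\le11$.
\end{proposition}

\begin{proof}
We may assume $|H|\ge7$. Let $mF$ be the multiple additive fiber given by Lemma \ref{base}, lying over $b$. By \eqref{G0} and Lemma \ref{tame}, $G$ has order prime to $p$. We show that every $g\in G$ has order at most $11$.

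We have $H^1(S/W)=0$, so $H^1_{\mathrm{dR}}(S)=H^2(S/W)[p]$, and $g$ acts trivially on this space. The conjugate spectral sequence embeds a Frobenius twist of $H^1(S,\calO_S)$ in $H^1_{\mathrm{dR}}(S)$. Hence $g$ acts trivially on $H^1(S,\calO_S)$.

Choose a fixed point $x\in F$ as follows. For types $II,III,IV$, take the singular point. For types $I_0^*,IV^*,III^*,II^*$, take a general point of the component that meets at least three others; $g$ fixes this component pointwise. Choose local coordinates at $x$ and a local equation of $F$ that are eigenvectors of $g$. The form of the equation shows that, for some root of unity $\eta$, the eigenvalues of $g$ on the cotangent space are $\eta^\alpha,\eta^\beta$, and its eigenvalue on the equation is $\eta^d$, where
$$
\begin{array}{c|ccccccc}
 & II&III&IV&I_0^*&IV^*&III^*&II^*\\ \hline
(\alpha,\beta)&(2,3)&(1,2)&(1,1)&(0,1)&(0,1)&(0,1)&(0,1)\\
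d&6&4&3&2&3&4&6
\end{array}
$$
As $g$ is tame, it has the same order as $\eta$. The dualizing sheaf $\calO_F(K_S+F)$ is trivial, and evaluation at $x$ shows that its generator has eigenvalue $\eta^{\alpha+\beta-d}$. So $g$ acts on $H^1(F,\calO_F)$ by $\eta^{d-\alpha-\beta}$.

The bundle $\calO_F(F)$ is a $g$-invariant point of $\Pic^0(F)\cong\bbG_a$. If it is non-trivial, then $g$ acts trivially on $\bbG_a$ and on its Lie algebra, so $\eta^{d-\alpha-\beta}=1$.

Suppose that $\calO_F(F)$ is trivial. The sequence
$$0\to\calO_F(-F)\to\calO_{2F}\to\calO_F\to0$$
shows that $H^1(\calO_{2F})$ has dimension two, with eigenvalues $\eta^{d-\alpha-\beta}$ and $\eta^{2d-\alpha-\beta}$. It is a quotient of $H^1(\calO_{mF})=R^1f_*\calO_S\otimes\Bbbk(b)$, in which the image of the torsion of $R^1f_*\calO_S$ has codimension one. This torsion lies in $H^0(B,R^1f_*\calO_S)=H^1(S,\calO_S)$, so $g$ acts trivially on it. Therefore one of the two eigenvalues equals $1$.

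By the table, $d-\alpha-\beta$ and $2d-\alpha-\beta$ always lie between $1$ and $11$.
\end{proof}

\section{Tame translations}

\begin{proposition}\label{transl}
Assume that $f$ is not isotrivial. Then $T$ has no element of order $m=\ell^a\ge5$ with $\ell\ne p$ prime.
\end{proposition}

\begin{proof}
Let $\sigma$ be such an element. At an additive fiber, torsion of order prime to $p$ injects into the group of components, which has order at most $4$. So every singular $F_b$ is a cycle of rational curves, of some type $I_{k_b}$. The automorphism $\sigma$ preserves its components. It also acts trivially on $H^1(F_b,\bbQ_\ell)$, which embeds in the cohomology of the geometric generic fiber. Hence it fixes each node and each branch.

\smallskip
\emph{Step 1. At some node, $\sigma_1=\sigma^{m/\ell}$ has determinant $\ne1$ on the tangent space.}

Suppose not. Then the fixed points of $\sigma_1$ on the singular fibers are exactly the nodes, and they give points of type $A_{\ell-1}$ on $S/\langle\sigma_1\rangle$. The minimal resolution has a fiber of type $I_{\ell k_b}$ over each such $b$. Its Jacobian $J'$ is isogenous to $J$ by an isogeny of degree $\ell$, and \eqref{euler} gives $\chi(J')=\ell\chi(J)$. But an isogeny of degree prime to $p$ identifies the Lie algebras of the N\'eron models, so $\chi(J')=\chi(J)>0$. This is a contradiction.

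Let $F=F_b=C_1+\dots+C_k$ be a fiber containing such a node. Label its nodes $x_i$ cyclically, so that $C_i$ joins $x_i$ to $x_{i+1}$. Fix a primitive $m$-th root of unity $\zeta$, and choose integers $w_i$ such that $\sigma$ acts by $\zeta^{w_i}$ on the tangent line of $C_i$ at $x_i$. The determinant of $\sigma$ at $x_{i+1}$ is $\zeta^{w_{i+1}-w_i}$. Thus
\begin{equation}\label{unit}
w_{i+1}-w_i\not\equiv0\pmod\ell\quad\text{for some }i.
\end{equation}
Put $D=\sum w_iC_i$.

\smallskip
\emph{Step 2. We have $D\cdot\xi\equiv0\pmod m$ for every $\xi\in H^2(S,\bbZ_\ell(1))$.}

Let $\Gamma=\langle\sigma\rangle$, and consider the spectral sequences
$$H^i(\Gamma,H^j(Y,\bbZ_\ell(1)))\Rightarrow H_\Gamma^{i+j}(Y,\bbZ_\ell(1))$$
for $Y=S$ and $Y=F$. The class $\xi$ is invariant, so $d_2\xi$ is defined. The restriction map $H^1(S,\bbZ_\ell)\to H^1(F,\bbZ_\ell)$ is zero by \eqref{h1}, so $d_2(\xi|_F)=0$. Also $H^3(\Gamma,\bbZ_\ell(1))=0$. Hence $\xi|_F$ lifts to an equivariant class $\tilde\xi$.

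Its restriction to a node is an element $\tilde\xi(x_i)\in H^2(\Gamma,\bbZ_\ell(1))\cong\bbZ/m$. On the normalization of $C_i$, the class $\tilde\xi$ is $\xi\cdot C_i$ times the equivariant class of the point $x_i$, plus a constant. Therefore
$$\tilde\xi(x_i)-\tilde\xi(x_{i+1})=w_i\,(\xi\cdot C_i).$$
Summing over $i$ proves the claim.

\smallskip
\emph{Step 3. Construction of a torsion section.}

By Poincar\'e duality, $D$ is divisible by $m$ in $H^2(S,\bbZ_\ell(1))$ modulo torsion. The quotient of $H^2(S,\bbZ_\ell(1))$ by $\NS(S)\otimes\bbZ_\ell$ is torsion-free. So $D$ is numerically equivalent to $mM$ for some divisor $M$. By \eqref{h1}, the restriction $P\in J(K)$ of $M$ is a torsion point. After multiplying $D$ and $M$ by an integer prime to $\ell$, we may assume that its order $\nu$ is a power of $\ell$.

The divisor $\nu M$ is linearly equivalent to a vertical divisor $Z$, and $\nu D-mZ$ is numerically trivial. Its coefficients along $C_1,\dots,C_k$ are therefore all equal. By \eqref{unit}, $m$ divides $\nu$. In particular $\nu\ge5$.

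Let $b'\ne b$. The divisor $M$ has degree zero on every component of $F_{b'}$. By the Kummer sequence and proper base change, it is divisible by all powers of $\ell$ over the complete local ring of $b'$. So $P$ meets the identity component of the N\'eron model at $b'$.

Let $Q$ be a non-zero multiple of $P$. It is disjoint from the zero section, as its order is prime to $p$. If it meets the $i$-th component at $b$, with $0\le i<k$, then the height formula \cite[Theorem 8.6]{Shioda} gives
$$0=2\chi-k\,x(1-x),\qquad x=i/k.$$
In particular $x\ne0$, so $Q\mapsto x$ embeds $\langle P\rangle$ in $\bbQ/\bbZ$. Then both $x=1/\nu$ and $x=2/\nu$ occur. They give the same value of $x(1-x)$ only for $\nu=3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{G0} and Lemma \ref{tame}, the index of $T$ in $G$ is prime to $p$. The $p$-part of $T$ is normal in $G$, and it is cyclic because it lies in $J(K)$.

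If $f$ is isotrivial, then $|T|\le4$, so $|G|$ is prime to $p$. By Proposition \ref{iso}, $|G|\le 11\cdot6\cdot4=264$.

Otherwise $|H|\le6$ by Lemma \ref{base}. By Proposition \ref{transl}, the prime-to-$p$ part of $T$ lies in $J[12]$. So the index of the $p$-part in $G$ is at most $6\cdot2\cdot144=1728$.
\end{proof}

\begin{remark}
The same proof works in characteristic zero, where additive fibers are never multiple, and bounds the whole group. Apart from rational cohomology, it uses only the second integral cohomology group. Thus the phenomenon in Theorem \ref{main1} belongs to positive characteristic.
\end{remark}

\section{Frobenius pull-backs}

From now on $p>0$ is arbitrary. We prove two lemmas about a relatively minimal semistable elliptic surface $f:X\to C$ with zero section $O$. We write $F$ for the class of a fiber.

\begin{lemma}\label{corr}
Let $\tau$ be the translation by a torsion section $t$, and let $y\in H^2(X/W)$. Assume that $y\cdot F=0$ and that $y\cdot\tau(\Theta)=y\cdot\Theta$ for every fiber component $\Theta$. Then $\tau^*y=y$.
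\end{lemma}

\begin{proof}
Let $E$ be the generic fiber. On $E\times E$, the divisor $\Gamma_\tau-\Delta$ is the pull-back of $(t)-(O)$ by the difference map. Since this divisor has degree zero, its pull-back is linearly equivalent to $p_2^*((t)-(O))-p_1^*((t)-(O))$. Take closures in $X\times_CX$ and push forward to $X\times X$. We find that $\Gamma_\tau-\Delta$ is rationally equivalent to an integral combination of
\begin{itemize}
\item the graphs of $s\circ f$, where $s=t$ or $O$;
\item the transposes of these graphs;
\item products $\Theta\times\Theta'$ of fiber components.
\end{itemize}
These correspondences send $y$ to $(y\cdot s)F$, to $(y\cdot F)s=0$, and to $(y\cdot\Theta')\Theta$ respectively.

So $\tau^*y-y$ is a $W$-linear combination of fiber components. By assumption it is orthogonal to all of them. Hence it equals $aF$ for some $a\in W$. Since $\tau$ has finite order and fixes the non-torsion class $F$, we get $a=0$.
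\end{proof}

Let $L=\Bbbk(C)$, and let $E_0$ be a non-isotrivial semistable elliptic curve over $L$. Denote by $E_m$ its base change by the $m$-th power of the absolute Frobenius of $L$, and by $X_m\to C$ the minimal model of $E_m$. A fiber of type $I_k$ of $X_0$ becomes a fiber of type $I_{p^mk}$ of $X_m$.

Fix $N\ge1$, put $Q=p^N$, and assume that $E_N(L)$ has a point $t_N$ of order $Q$. For $m\ge N$, its base change $t\in E_m(L)$ also has order $Q$. At a point $c$ of bad reduction, Tate's uniformization identifies the identity component with the units of the complete local ring. These have no $p$-torsion. Therefore
\begin{equation}\label{order}
\text{$t$ has order $Q$ in the component group of every singular fiber.}
\end{equation}

\begin{lemma}\label{div}
The following holds for all sufficiently large $m$. Let $\Theta_0+\dots+\Theta_{l-1}$ be a singular fiber of $X=X_m$, labelled cyclically from the identity component. Then every $y\in H^2(X/W)$ with $y\cdot F=0$ satisfies
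$$\sum_{j=0}^{l-1}j\,(y\cdot\Theta_j)\equiv0\pmod Q.$$
\end{lemma}

\begin{proof}
Let $\Sigma\subset C$ be the set of points of bad reduction, and let the given fiber lie over $c\in\Sigma$. Since $E_0$ is not isotrivial, it has supersingular reduction at some point $z\in C$. By Riemann--Roch there is a function $\lambda\in L$, regular away from $z$, with $\lambda(c)=1$ and $\lambda(c')=0$ for the other $c'\in\Sigma$. Let $\mu\ge1$ bound the order of its pole at $z$. These choices do not depend on $m$. As $\Sigma$ is finite, we may assume for every $c$ that
\begin{equation}\label{mlarge}
p^{m-N}\ge Q^2\mu.
\end{equation}

\emph{Step 1. A function on $X$.}

Choose a function $\phi_N$ on $E_N$ with divisor $Q((t_N)-(O))$. Multiplying it by an element of $L$, we may assume that it has no zero or pole along the fiber of $X_N$ over $z$. This fiber is supersingular, so $t_N$ and $O$ meet it at the same point. Hence $\phi_N$ is constant on it, and we normalize the constant to be $1$.

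Let $s$ be a local parameter at $z$. Near any point of this fiber we can choose local equations $a,a'$ of $t_N,O$ that agree modulo $s$. Then $\phi_N(a'/a)^Q$ is a unit congruent to $1$ modulo $s$.

Over $C\setminus\Sigma$, the surface $X$ is the base change of $X_N$ by the $(m-N)$-th power of Frobenius. Let $\phi$ be the pull-back of $\phi_N$. By \eqref{mlarge}, near each point of $X$ over $z$ we have
\begin{equation}\label{near}
\phi=uv^Q,\qquad u\equiv1\pmod{s^{Q^2\mu}},
\end{equation}
for a unit $u$ and a rational function $v$. The order of $\phi$ along every smooth fiber is divisible by $p^{m-N}$. Consequently
$$\operatorname{div}(\phi)\equiv\sum_{c'\in\Sigma}D_{c'}\pmod Q,$$
where $D_{c'}$ is the part of $\operatorname{div}(\phi)$ supported on the fiber over $c'$.

\smallskip
\emph{Step 2. The class of $D_c$ is divisible by $Q$ in $H^2(X/W)$.}

We use the following property of Teichm\"uller representatives. For regular functions $a,a',s$ and an integer $r\ge1$,
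\begin{equation}\label{teich}
a\equiv a'\pmod{s^{Qr}}\quad\Longrightarrow\quad[a]-[a']\in[s]^r\,W_N\calO_X.
\end{equation}
Indeed, the difference is a sum of terms $V^i[s^{Qr}b]=[s]^{Qr/p^i}V^i[b]$ with $i<N$.

Consider the rational section
$$\theta=[\lambda]^Q\dlog[\phi]$$
of $W_N\Omega^1_X$. The de Rham--Witt complex of length $N$ is killed by $Q$. So $\theta$ is closed, and $Q$-th powers do not contribute to $\dlog[\phi]$. In particular, $\theta$ is regular away from the fibers over $\Sigma\cup\{z\}$.

Over $z$, formulas \eqref{near} and \eqref{teich} give $[u]=1+[s]^{Q\mu}w$ with $w$ regular. Since $d([s]^{Q\mu})=0$, the form $\dlog[\phi]=\dlog[u]$ is divisible by $[s]^{Q\mu}$. This cancels the pole of $[\lambda]^Q$, so $\theta$ is regular there too.

Now let $c'\in\Sigma$, and let $s$ denote a local parameter at $c'$. Locally, $D_{c'}$ has an equation $h'$ that is a Laurent monomial in equations $x_i$ of the fiber components, and $\dlog[\phi]-\dlog[h']$ is regular. Each $x_i$ divides $s$, and $[s]\dlog[x_i]=[s/x_i]\,d[x_i]$. Thus $[s]\dlog[h']$ is regular. By \eqref{teich}, $[\lambda]^Q-[\lambda(c')]^Q$ is divisible by $[s]$. Hence
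$$\theta-[\lambda(c')]^Q\dlog[h']$$
is regular.

Let $h_\alpha$ be local equations of $D_c$ on an open cover $(U_\alpha)$ of $X$. By the choice of $\lambda$, each form $\dlog[h_\alpha]-\theta$ is regular and closed on $U_\alpha$. The differences of these forms are the forms $\dlog[h_\alpha/h_\beta]$. So the Chern class of $D_c$ vanishes in $H^2(X/W_N)$, which proves the claim.

\smallskip
\emph{Step 3. The coefficients of $D_c$.}

Write $D_c=\sum d_j\Theta_j$, and let $t$ meet $\Theta_e$, with $0<e<l$. Intersecting $\operatorname{div}(\phi)$ with $\Theta_j$ gives
$$d_{j-1}-2d_j+d_{j+1}=Q(\delta_{j,0}-\delta_{j,e}).$$
So $d_{j+1}-d_j$ equals some integer $\epsilon$ for $0\le j<e$, and equals $\epsilon-Q$ for $e\le j<l$. These differences add up to zero, so $\epsilon=Q-Qe/l$. By \eqref{order}, $\epsilon$ is prime to $p$. Finally $d_j\equiv d_0+\epsilon j\pmod Q$, and Step 2 together with $y\cdot F=0$ gives
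$$0\equiv y\cdot D_c\equiv\epsilon\sum_j j\,(y\cdot\Theta_j)\pmod Q.\qedhere$$
\end{proof}

\section{Wild translations}

In this section we prove Theorem \ref{main1}. The surfaces are obtained by twisting an elliptic curve by a point of $p$-power order, a classical way to produce wild multiple fibers (compare \cite{KU}).

Put $q=p^n$ and $N=3n$, so that $Q=q^3$. Start with any non-isotrivial elliptic curve $E_0$ over a function field $K=\Bbbk(B)$. It is ordinary. After a finite extension of $K$, we may assume that it is semistable and that the \'etale kernel of the iterated Verschiebung $E_N\to E_0$ is constant. Then $E_N(K)$ has a point of order $q^3$. Let $\Sigma\subset B$ be the non-empty set of points of bad reduction.

Choose $\psi\in K$ whose poles are exactly the points of $\Sigma$, all of order prime to $p$. The Witt vector $(\psi,0,\dots,0)$ of length $n$ defines a cyclic Artin--Schreier--Witt cover $C\to B$ of degree $q$. It is totally ramified over $\Sigma$ and \'etale elsewhere. Let $\gamma$ generate its Galois group.

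Choose $m\ge2N$ so large that Lemma \ref{div} holds for $E_0$ over $\Bbbk(C)$, and let $X=X_m\to C$. The curve $E_m$ and its point $t$ of order $q^3$ are defined over $K$. So $\gamma$ acts on $X$, preserves the zero section $O$, and commutes with the translation $\tau$ by $t$. Put
$$\Gamma=\langle\gamma\tau^{q^2}\rangle\cong\bbZ/q.$$

Consider a singular fiber $\sum_{j\in\bbZ/l}\Theta_j$ of $X$. Its length $l$ is divisible by $qp^m$. In Tate's uniformization, the component met by a local section is given by a valuation, so $\gamma$ preserves each $\Theta_j$. By \eqref{order}, $\tau$ acts on the cycle as a rotation of order $q^3$. Thus $\Gamma$ acts on it as the group of rotations by multiples of $l/q$, and has no fixed points there. Over the remaining points of $C$ the action is already free on the base. Hence $\Gamma$ acts freely on $X$.

Let $\pi:X\to S=X/\Gamma$ be the \'etale quotient. We have $\chi(\calO_X)\ge3$, so $X$ is minimal of Kodaira dimension one. Therefore $f:S\to B$ is a non-isotrivial properly elliptic surface with $\chi(\calO_S)>0$. Its fiber over $b\in\Sigma$ is $qF_b$, where
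$$F_b=C_0+\dots+C_{k-1},\qquad k=l/q,$$
and $\pi$ maps $\Theta_j$ isomorphically onto $C_{j\bmod k}$.

The translation $\tau$ descends to an automorphism $\rho$ of $S$, which acts on $S_K$ as translation by $t$. Put $\sigma=\rho^{q^2}$. It has order $q$, and it is also induced by $\gamma^{-1}$. Therefore
\begin{equation}\label{fixed}
\text{$\sigma$ preserves every fiber component of $S$ and the divisor $\pi_*O$.}
\end{equation}

Theorem \ref{main1} follows from the next proposition.

\begin{proposition}
The automorphism $\sigma$ is cohomologically trivial.
\end{proposition}

\begin{proof}
Let $\ell\ne p$. On a smooth fiber, $\sigma$ is a translation. On a singular fiber, it preserves all components and all nodes. So it acts trivially on the sheaves $R^jf_*(\bbZ/\ell^r)$. By the Leray spectral sequence, it acts on $H^i(S,\bbZ/\ell^r)$ with order a power of $\ell$. This order is also a power of $p$, so the action is trivial. Hence $\sigma$ acts trivially on $H^*(S,\bbZ_\ell)$.

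Now let $x\in H^2(S/W)$. To prove $\sigma^*x=x$, we may change $x$ by $W$-linear combinations of the divisors in \eqref{fixed}.

\smallskip
\emph{Step 1. Reduction to degree zero.}

The degree of $x$ on a fiber is $q(x\cdot F_b)$, and the degree of $\pi_*O$ is $q$. So we may assume that $x$ has degree zero on the fibers.

\smallskip
\emph{Step 2. Reduction to $\rho$-invariant degrees on the components.}

Fix $b\in\Sigma$ and put
$$a_i=x\cdot C_i,\qquad r=\sum_{i=0}^{k-1}i\,a_i.$$
Since $\sum a_i=0$, we have
$$\sum_{j=0}^{l-1}j\,(\pi^*x\cdot\Theta_j)=\sum_{i=0}^{k-1}\sum_{\nu=0}^{q-1}(i+\nu k)\,a_i=qr.$$
By Lemma \ref{div}, $r$ is divisible by $q^2$.

Let $k'=k/q^2\ge2$. Define $a_i'=r/q^2$ for $i\equiv1\pmod{k'}$, $a_i'=-r/q^2$ for $i\equiv0\pmod{k'}$, and $a_i'=0$ otherwise. Then $\sum a_i'=0$ and $\sum i\,a_i'=r$. So the polynomial $\sum(a_i-a_i')Z^i$ is divisible by $(Z-1)^2$ in $W[Z]$. Reducing modulo $Z^k-1$, we obtain elements $c_i\in W$, indexed by $\bbZ/k$, with
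$$a_i-a_i'=c_{i-1}-2c_i+c_{i+1}.$$
The class $x-\sum c_iC_i$ has degree $a_i'$ on $C_i$, and its degrees on the other fibers are those of $x$.

We make this change for every $b\in\Sigma$. The new degrees have period $k'=l/q^3$, and $\tau$ rotates the cycle by a multiple of $k'$. Hence $\pi^*x$ now satisfies the hypotheses of Lemma \ref{corr}, and
$$\rho^*x-x\in A:=\ker\bigl(\pi^*:H^2(S/W)\to H^2(X/W)\bigr).$$

\emph{Step 3. The action on $A$.}

Since $\pi_*\pi^*=q$, the group $A$ is killed by $q$. The Hochschild--Serre spectral sequence of $\pi$ gives a $\rho$-stable filtration of $A$ in two steps. Its graded pieces are subquotients of $H^2(\Gamma,W)$ and $H^1(\Gamma,H^1(X/W))$.

The module $H^1(X/W)$ is torsion-free and rationally equal to $H^1(C/W)$, so $\tau$ acts trivially on it. Thus $\rho$ acts trivially on both pieces, and $(\rho^*-1)^2=0$ on $A$. As $qA=0$, the automorphism $\rho^q$ is the identity on $A$.

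By Step 2 we can write $(\rho^q)^*x=x+a$ with $a\in A$. Then
$$\sigma^*x=(\rho^{q^2})^*x=x+qa=x.\qedhere$$
\end{proof}

\begin{remark}
The automorphism $\sigma$ also acts trivially on the torsion-free groups $H^i(S/W)$ for $i=0,1,4$, and on $H^3(S/W)$ modulo torsion. We make no claim about its action on $H^3(S/W)$ itself.
\end{remark}

\section{An example}

We show that $\ell$-adic cohomology alone does not bound the tame part of the group.

\begin{example}\label{ex}
Let $p$ be odd, and let $r\ge3$ be odd and prime to $p$. Let $C$ be the smooth projective curve $y^p-y=u^r$, of genus $(p-1)(r-1)/2\ge2$. Let $E$ be an ordinary elliptic curve with a point $a$ of order $p$. A dihedral group of order $2p$ acts on $C\times E$, with generators
$$(u,y,x)\mapsto(u,y+1,x+a),\qquad (u,y,x)\mapsto(-u,-y,-x).$$
The first generator acts freely. The second has eight isolated fixed points, lying over the points $(0,0)$ and $\infty$ of $C$. So the quotient has eight nodes.

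Its minimal resolution $S$ is an isotrivial properly elliptic surface over the line with coordinate $u^2$. It has $e(S)=12$, $b_1(S)=0$ and $b_2(S)=10$. The singular fibers are a non-multiple fiber of type $I_0^*$ over $0$ and a $p$-fold fiber of type $I_0^*$ over $\infty$. There are no other multiple fibers.

The fiber over $0$ is simply connected. So an \'etale $\bbZ/\ell$-cover of $S$, with $\ell\ne p$, comes from a cover of $\bbP^1$ branched at most at $\infty$, and is trivial. Hence $H^*(S,\bbZ_\ell)$ is torsion-free.

The maps $u\mapsto\zeta u$ with $\zeta^r=1$ commute with the dihedral group and give a faithful action of $\bbZ/r$ on $S$. This action preserves each component of the two singular fibers. These components, together with an invariant ample class, span $H^2(S,\bbQ_\ell)$. So $\bbZ/r$ acts trivially on $H^*(S,\bbZ_\ell)$ for every $\ell\ne p$. For $p\ge5$ and $r\ge13$, Proposition \ref{iso} shows that it acts non-trivially on $H^2(S/W)$.
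\end{example}

\begin{thebibliography}{99}

\bibitem{Berthelot} P. Berthelot, \emph{Cohomologie cristalline des sch\'emas de caract\'eristique $p>0$}, Lecture Notes in Math. 407, Springer, 1974.

\bibitem{CLS} F. Catanese, W. Liu, M. Sch\"utt, \emph{On the numerically and cohomologically trivial automorphisms of elliptic surfaces II: $\chi(S)>0$}, arXiv:2412.17033.

\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{DL} P. Deligne, G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem{Dolgachev} I. Dolgachev, \emph{Numerical trivial automorphisms of Enriques surfaces in arbitrary characteristic}, arXiv preprint, 2012.

\bibitem{DM} I. Dolgachev, G. Martin, \emph{Numerically trivial automorphisms of Enriques surfaces in characteristic $2$}, J. Math. Soc. Japan 71 (2019), 1181--1200.

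\bibitem{Gros} M. Gros, \emph{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France 21 (1985).

\bibitem{Illusie} L. Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 501--661.

\bibitem{KU} T. Katsura, K. Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. 272 (1985), 291--330.

\bibitem{LLR} Q. Liu, D. Lorenzini, M. Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. 157 (2004), 455--518.

\bibitem{Shioda} T. Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli 39 (1990), 211--240.

\end{thebibliography}

\end{document}
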